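\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dw}{\operatorname{Diff}^{1}_{\omega}(M)}
\newcommand{\Id}{\operatorname{Id}}

\title[A short proof of a lower bound for topological entropy]
{A short proof of the entropy lower bound for generic non-Anosov symplectic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catalan and Tahzibi proved that a $C^1$-generic symplectic diffeomorphism is Anosov or has topological entropy at least the smallest positive Lyapunov exponent of each of its hyperbolic periodic points. We give a short proof in every dimension. The required homoclinic tangency comes from an eigenvalue of a unitary matrix, and the entropy estimate and its robustness come from one application of Brouwer's fixed point theorem.
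\end{abstract}

\maketitle

\section{Introduction}

Topological entropy measures how fast the orbits of a map separate. If $f$ is a continuous map of a compact metric space, let $r(n,\eps)$ be the largest size of a set in which any two points are more than $\eps$ apart at one of the times $0,\dots,n-1$. Then
$$
h(f)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log r(n,\eps).
$$
This note concerns a lower bound for $h(f)$ in terms of the derivative of $f$ along periodic orbits.

\subsection{Lower estimates for topological entropy}

Let $(M,\omega)$ be a compact connected symplectic manifold without boundary, of dimension $2d$, and let $\dw$ be the space of its $C^1$ symplectic diffeomorphisms with the $C^1$ topology. A compact invariant set of $f$ is \emph{hyperbolic} if the tangent bundle over it is the sum of two continuous invariant subbundles, one contracted at a uniform exponential rate by $Df$ and the other by $Df^{-1}$. When $M$ itself is hyperbolic, $f$ is \emph{Anosov}.

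For a hyperbolic periodic point $p$ of period $\tau$, let $\lambda(p,f)$ be the least modulus of an eigenvalue of $Df^\tau(p)$ outside the unit circle. Put
$$
\chi(p,f)=\frac1\tau\log\lambda(p,f),\qquad s(f)=\sup_p\chi(p,f),
$$
where $p$ ranges over the hyperbolic periodic points, and $s(f)=0$ if there are none. The following result is due to Newhouse \cite{N78} for surfaces and to Catalan and Tahzibi \cite[Theorem B]{CT} in general.

\begin{mainthm}\label{main}
Every non-Anosov diffeomorphism $f$ in some residual subset of $\dw$ satisfies $h(f)\ge s(f)$.
\end{mainthm}

The proof in \cite{CT} creates a homoclinic tangency, for which it refers to an argument of Newhouse \cite{N77}. It then flattens the tangency into a segment, applies Newhouse's snake perturbation, and estimates the return time of the resulting hyperbolic horseshoe. Sharper bounds were later obtained by Catalan and Horita \cite{CH}, Catalan \cite{C}, and Buzzi, Crovisier and Fisher \cite{BCF2}. These rely on the perturbation theory of periodic cocycles and dominated splittings, in addition to a horseshoe construction.

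\subsection{The proof and its sources}

We keep Newhouse's plan of passing from a tangency to a horseshoe, and simplify both halves of it.

To create the tangency, we compose the derivative with one small rotation $e^{i\theta}$ at each point of a piece of homoclinic orbit. The angles that give a tangency are read from the spectrum of a unitary matrix, and the failure of the Anosov property gives an eigenvalue near $1$. No estimates on angles between invariant bundles, and no dominated splittings, are needed.

To create the entropy, we put $N$ rescaled copies of one local rotation along the tangency. The return map is then given by an explicit affine formula, and Brouwer's theorem realizes every periodic word in $N$ symbols, for this map and for all nearby ones. We never have to prove that the horseshoe is hyperbolic, nor to appeal to structural stability. (Finer information on the horseshoe is used in \cite{CT} to rule out symbolic extensions. We do not reprove that result.)

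Apart from textbook facts (Darboux's theorem, the stable manifold theorem, Brouwer's theorem), the only input is the generic density of transverse homoclinic points in the invariant manifolds, Theorem \ref{xia} below. It is also an input of \cite{CT}.

Several ingredients are adapted from earlier work. Detecting hyperbolicity by the absence of bounded orbits of the derivative goes back to Sacker and Sell \cite{SS} and Ma\~n\'e \cite{M}, and the reduction to a non-hyperbolic homoclinic class to Newhouse \cite{N77}. Cutting off a bounded orbit to get an approximate eigenvector is the idea behind Johnson's theorem \cite{J}; see \cite{DFLY} for unitary operators. The description of Lagrangian subspaces by unitary matrices is classical in the theory of the Maslov index \cite{A}. Lemma \ref{local} is the symplectic Franks lemma with linearization, as in \cite{BCF1}, and linear models of horseshoes are used in \cite{BCF2}. Our fixed point argument is in the spirit of the anti-integrable limit \cite{AA} and of covering relations \cite{ZG}.

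Section 2 contains two elementary lemmas. In Section 3 we state the main proposition and deduce Theorem \ref{main} from it. Section 4 proves the proposition.

\section{Lagrangian subspaces and local perturbations}

\subsection{Preliminary definitions}

Fix an almost complex structure on $M$ compatible with $\omega$, and use the associated Riemannian metric. Each $T_xM$ is then a Hermitian space, and multiplication by $e^{i\theta}$ is a symplectic map of $T_xM$ at distance $|e^{i\theta}-1|$ from the identity. Darboux charts take values in $\C^d=\R^{2d}$.

A real subspace $L$ of a Hermitian space is \emph{Lagrangian} if it has half the real dimension and the symplectic form vanishes on it. Equivalently, $iL$ is its orthogonal complement. The orthogonal reflection $\sigma_L$ fixing $L$ is then an antilinear isometry. The stable and unstable spaces of a hyperbolic symplectic matrix are Lagrangian, and the eigenvalues on one are the inverses of the eigenvalues on the other.

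\subsection{Rotating a Lagrangian subspace}

\begin{lemma}\label{lagr}
Let $L,L'$ be Lagrangian subspaces of a finite-dimensional Hermitian space.
\begin{itemize}
\item[a)] $e^{it}L\cap L'=\{0\}$ for all but finitely many $t$ modulo $\pi$.
\item[b)] If $|\sigma_{L'}\xi-\xi|\le\eps|\xi|$ for some nonzero $\xi\in L$, then there is $t\in\R$ with $|e^{2it}-1|\le\eps$ and $e^{it}L\cap L'\ne\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $U=\sigma_L\sigma_{L'}$ is unitary, and the reflection fixing $e^{it}L$ is $\sigma_t=e^{2it}\sigma_L$. So the complex subspace $\ker(U-e^{-2it})$ is the set where $\sigma_t=\sigma_{L'}$. It contains $e^{it}L\cap L'$ and is invariant under $\sigma_{L'}$. If it contains $z\neq0$, then one of $z+\sigma_{L'}z$ and $iz$ is a nonzero vector fixed by both reflections. Thus $e^{it}L\cap L'\ne\{0\}$ exactly when $e^{-2it}$ is an eigenvalue of $U$. This gives a). In b) we have $|U\xi-\xi|=|\sigma_{L'}\xi-\xi|\le\eps|\xi|$, so the unitary map $U$ has an eigenvalue within $\eps$ of $1$.
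\end{proof}

\subsection{Realizing germs}

\begin{lemma}\label{local}
\leavevmode
\begin{itemize}
\item[a)] For each $\delta>0$ there is $\eps>0$ with the following property. A $C^1$ symplectic germ $\psi$ at $0\in\C^d$ with $\psi(0)=0$ and $\|D\psi(0)-\Id\|<\eps$ extends to a symplectic diffeomorphism $\phi$ of $\C^d$, supported in an arbitrarily small ball around $0$, with $\sup\|D\phi-\Id\|<\delta$.
\item[b)] For each neighborhood $\mathcal O$ of the identity in $\dw$ there is $\eps>0$ with the following property. Let $x_k$ be finitely many distinct points of $M$, and let $\psi_k$ be a $C^1$ symplectic germ fixing $x_k$ with $\|D\psi_k(x_k)-\Id\|<\eps$. Then these germs extend to one $\phi\in\mathcal O$, supported in an arbitrarily small neighborhood of the points $x_k$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Write $\psi(x,y)=(X,Y)$. Near $0$ the pair $(x,Y)$ is a coordinate system, in which $y\,dx+X\,dY$ is a closed $C^1$ form. Hence
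\begin{equation}\label{gen}
y=Y+\partial_xS(x,Y),\qquad X=x+\partial_YS(x,Y)
\end{equation}
for a $C^2$ function $S$ with $S(0)=0$, $DS(0)=0$ and $\|D^2S(0)\|=O(\eps)$. Fix a smooth function $\beta$ supported in the unit ball and equal to $1$ near $0$, and replace $S$ by $S_r=\beta(\cdot/r)S$. By Taylor's formula, $\sup\|D^2S_r\|=O(\eps)$ for all small $r$, with a constant depending only on $\beta$. With $S_r$ in \eqref{gen}, the maps $(x,Y)\mapsto(x,y)$ and $(x,Y)\mapsto(X,Y)$ are diffeomorphisms of $\R^{2d}$, supported in the ball of radius $r$, with derivatives $\Id+O(\eps)$. The resulting map $\phi:(x,y)\mapsto(X,Y)$ is symplectic, since $y\,dx+X\,dY$ is still closed, and it equals $\psi$ near $0$.

b) Apply a) in Darboux charts centered at the points $x_k$ and isometric at their centers, with disjoint supports. When the supports are small enough, the $C^1$ distance from $\phi$ to the identity is at most $2\delta$, whatever the number of points.
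\end{proof}

\section{Entropy estimate for generic symplectomorphisms}

Let $O$ be a hyperbolic periodic orbit. A point of $W^s(O)\cap W^u(O)$ outside $O$ is \emph{homoclinic}, and it is \emph{transverse} if the two manifolds meet transversally there. We use the following theorem of Xia \cite{X}; the transversality comes from Robinson's symplectic Kupka--Smale theorem \cite{R}.

\begin{theorem}[Xia]\label{xia}
There is a residual set $\mathcal H\subset\dw$ such that, for every $f\in\mathcal H$ and every hyperbolic periodic orbit $O$ of $f$, the closure of the set of transverse homoclinic points of $O$ contains $W^s(O)\cup W^u(O)$.
\end{theorem}

\begin{proposition}[Main proposition]\label{prop}
Suppose that $f\in\mathcal H$ is not Anosov, that $p$ is a hyperbolic periodic point of $f$, and that $0<c<\chi(p,f)$. Then every neighborhood of $f$ in $\dw$ contains a nonempty open set on which $h>c$.
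\end{proposition}

\subsection{Proof of Theorem \ref{main}}

Let $\mathcal V_c$ be the interior of $\{g\in\dw: h(g)>c\}$. The boundary of an open set is nowhere dense, so
$$
\mathcal B=\mathcal H\setminus\bigcup_{c\in\mathbb Q,\ c>0}\partial\mathcal V_c
$$
is residual. Let $f\in\mathcal B$ be non-Anosov and let $c\in(0,s(f))$ be rational. By Proposition \ref{prop}, $f$ lies in the closure of $\mathcal V_c$. It does not lie on the boundary, so $h(f)>c$. Hence $h(f)\ge s(f)$. \qed

\section{Symplectic perturbations: proof of Proposition \ref{prop}}

Let $f,p,c$ be as in the proposition, and let $\mathcal N$ be an open neighborhood of $f$. Denote by $O$ the orbit of $p$ and by $\tau$ its period. There are three steps.
\begin{itemize}
\item[Step 1.] Over some transverse homoclinic point, we find a vector that does not double in length for a long time.
\item[Step 2.] Using this vector, we find $g\in\mathcal N$ with a homoclinic tangency along which the dynamics is affine.
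\item[Step 3.] We perturb $g$ to $G\in\mathcal N$ so that all maps near $G$ have entropy greater than $c$.
\end{itemize}

\subsection{Step 1: a vector that does not double}

\begin{lemma}\label{vector}
For every $K\ge1$ there are a transverse homoclinic point $q$ of $O$ and $v\in T_qM$ such that $|Df^kv|<2|v|$ for all $|k|\le K$.
\end{lemma}

\begin{proof}
Let $X$ be the set of transverse homoclinic points of $O$, and $\Lambda$ its closure. If the lemma fails for some $K$, then
\begin{equation}\label{double}
\max_{|k|\le K}|Df^kv|\ge2|v|
\end{equation}
for all vectors $v$ over $X$, and by continuity over $\Lambda$. We show that $f$ is then Anosov.

\emph{The set $\Lambda$ is hyperbolic.} Let $x\in X$ and $v\in T_xW^s(O)$. The numbers $m_j=\sup_{k\ge j}|Df^kv|$ are finite, and \eqref{double} gives $m_{j+K}\le m_j/2$. In particular $m_0=\max_{0\le k<K}|Df^kv|$. Therefore
$$
|Df^kv|\le C\,2^{-k/K}|v|\qquad(k\ge0),
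$$
with $C$ independent of $x$ and $v$. The same holds for $Df^{-k}$ on $T_xW^u(O)$. Taking limits, we get at every $x\in\Lambda$ two $d$-dimensional spaces $E^s_x,E^u_x$ with these estimates. By \eqref{double}, no nonzero vector over $\Lambda$ has a bounded two-sided orbit. So $T_xM=E^s_x\oplus E^u_x$, and $E^s_x$, $E^u_x$ are exactly the spaces of vectors with bounded forward, respectively backward, orbit. It follows that the splitting is invariant and continuous.

\emph{The set $\Lambda$ is all of $M$.} By the stable manifold theorem \cite{S}, each $x\in\Lambda$ has local stable and unstable $C^1$ disks, tangent to $E^s_x$ and $E^u_x$ and depending continuously on $x$. For $x\in X$ they lie in $W^s(O)\cup W^u(O)$, hence in $\Lambda$ by Theorem \ref{xia}. By continuity they lie in $\Lambda$ for every $x\in\Lambda$. Suppose $z\notin\Lambda$, and let $x$ be a point of $\Lambda$ nearest to $z$. By the first variation formula, a shortest geodesic from $z$ to $x$ is orthogonal at $x$ to both disks. Its velocity is thus orthogonal to $E^s_x\oplus E^u_x=T_xM$, which is impossible.
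\end{proof}

\subsection{Step 2: an affine tangency}

Fix a Darboux chart centered at $p$, and identify its domain with an open subset of $\C^d$. Let $A$ be the matrix of $Df^\tau(p)$, with unstable and stable spaces $E^u,E^s\subset\C^d$.

\begin{lemma}\label{tangency}
There are $g\in\mathcal N$, points $q^-\in E^u$ and $q^+\in E^s$ in the chart, an integer $T\ge1$ and a symplectic matrix $B$ such that $q^-$ is not periodic for $g$ and
\begin{itemize}
\item[(T1)] $g^\tau=A$ on a neighborhood of the compact set
$$Y=\{0\}\cup\{A^{-k}q^-:k\ge1\}\cup\{A^kq^+:k\ge0\};$$
\item[(T2)] $g^T(q^-+w)=q^++Bw$ for all small $w$;
\item[(T3)] $BE^u\cap E^s\ne\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose neighborhoods $\mathcal N_1$ of $f$ and $\mathcal O$ of the identity with $\mathcal N_1\circ\mathcal O\subset\mathcal N$. Let $\eps$ be given by Lemma \ref{local}\,b) for $\mathcal O$. Fix an integer $K>16/\eps^2$, and take $q,v$ from Lemma \ref{vector}.

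\emph{Linearizing at $p$.} The germ $f^{-\tau}\circ A$ at $p$ has derivative $\Id$. So Lemma \ref{local}\,b) gives $f_1\in\mathcal N_1$, arbitrarily close to $f$, with the same orbit $O$ and with $f_1^\tau=A$ near $p$. Transverse homoclinic points persist and the inequalities in Lemma \ref{vector} are strict. After moving $q$ and $v$ slightly, we may therefore assume that the conclusion of that lemma holds for $f_1$.

Choose a backward iterate $q^-=f_1^{-m}(q)\in E^u$ and a forward iterate $q^+=f_1^{T-m}(q)\in E^s$, with $m>K$ and $T-m>K$, so close to $p$ that (T1) holds for $f_1$. Write
$$
x_k=f_1^k(q^-),\qquad F_k=Df_1(x_k),\qquad v_k=Df_1^{k-m}v\in T_{x_k}M .
$$

\emph{Finding the angle.} Let $W$ be the space of sequences $(a_k,b_k)_{0\le k<T}$ with $a_k,b_k\in T_{x_k}M$. Give it the product metric and the complex structure $(a_k,b_k)\mapsto(ia_k,-ib_k)$. Its symplectic form is $\sum_k\big(\omega(a_k,a_k')-\omega(b_k,b_k')\big)$. Since the maps $F_k$ are symplectic and $E^u,E^s$ are Lagrangian, the subspaces
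\begin{align*}
\Delta&=\{a_k=b_k\text{ for all }k\},\\
\Gamma&=\{a_0\in E^u,\quad a_{k+1}=F_kb_k\text{ for }k<T-1,\quad F_{T-1}b_{T-1}\in E^s\}
\end{align*}
are Lagrangian. The reflection $\sigma_\Delta$ exchanges $a_k$ and $b_k$.

Put $\gamma_k=\max(0,\,1-|k-m|/K)$, and define $\xi\in W$ by
$$
a_k=\gamma_{k-1}v_k,\qquad b_k=\gamma_kv_k .
$$
Then $\xi\in\Gamma$, because $a_0=0$ and $b_{T-1}=0$. Also $|\xi|\ge|b_m|=|v|$. Only $2K$ of the differences $a_k-b_k$ are nonzero, and each has norm at most $2|v|/K$. Hence
$$
|\sigma_\Delta\xi-\xi|^2=2\sum_k|a_k-b_k|^2\le\frac{16}{K}|v|^2<\eps^2|\xi|^2 .
$$
Lemma \ref{lagr}\,b) gives $\theta=2t$ with $|e^{i\theta}-1|<\eps$ and a nonzero element $(a_k,b_k)$ of $\Gamma$ with $e^{it}a_k=e^{-it}b_k$, that is, $b_k=e^{i\theta}a_k$ for all $k$. For this element $a_0\ne0$, since otherwise all its entries would vanish. The symplectic map
$$
B=(F_{T-1}e^{i\theta})\cdots(F_1e^{i\theta})(F_0e^{i\theta})
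$$
sends $a_0\in E^u$ to $F_{T-1}b_{T-1}\in E^s$. Read in the chart, it satisfies (T3).

\emph{Realizing the rotation.} For $0<k<T$, take any symplectic germ $\psi_k$ fixing $x_k$ with derivative $e^{i\theta}$. Define the germ $\psi_0$ at $q^-$ by
$$
(f_1\psi_{T-1})\circ\cdots\circ(f_1\psi_1)\circ(f_1\psi_0)(q^-+w)=q^++Bw .
$$
It is symplectic, fixes $q^-$, and also has derivative $e^{i\theta}$. The points $x_0,\dots,x_{T-1}$ are distinct and lie outside the compact set
$$
Z=\bigcup_{0\le k<\tau}f_1^k(Y)=O\cup\{x_k:k<0\text{ or }k\ge T\}.
$$
By Lemma \ref{local}\,b), the germs $\psi_k$ extend to some $\phi\in\mathcal O$ with support disjoint from $Z$. Then $g=f_1\circ\phi$ lies in $\mathcal N$, has $(x_k)_{k\in\Z}$ as an orbit, and satisfies (T1) and (T2).
\end{proof}

\subsection{Step 3: counting orbits}

We continue to work in the chart, with its Euclidean norm.

\emph{The passage near $p$.} Since $q^-$ is not periodic, it lies outside $Z=\bigcup_{0\le k<\tau}g^k(Y)$. Choose a neighborhood $V$ of $Y$ on which $g^\tau=A$, so small that $q^-$ is outside the closure of $\bigcup_{0\le k<\tau}g^k(V)$. Let $D$ be the closed ball of radius $r$ around $q^-$, and put
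$$
D^u=D\cap E^u,\qquad D^s=\{s\in E^s:|s-q^+|\le\|B\|r\}.
$$
Fix $r$ so small that:
\begin{itemize}
\item[(i)] (T2) holds on $D$, and $D$ is disjoint from $g^k(D)$ for $0<k<T$ and from $g^k(V)$ for $0\le k<\tau$;
\item[(ii)] for all large $n$, we have $A^{k-n}u+A^ks\in V$ whenever $u\in D^u$, $s\in D^s$ and $0\le k<n$.
\end{itemize}
To see that (ii) can be arranged, note that each of the two summands is within $O(r)$ of $Y$, and the smaller of them tends to $0$ uniformly as $n\to\infty$.

By (i) and (ii), if $\phi$ is any diffeomorphism supported in $D$ and $n$ is large, then $G=g\circ\phi$ satisfies
\begin{align}
G^{\tau n}(A^{-n}u+s)&=u+A^ns &&(u\in D^u,\ s\in D^s),\label{pass}\\
G^T(z)&=q^++B(\phi(z)-q^-) &&(z\in D).\label{trans}
\end{align}

\emph{The perturbation.} Let $\delta>0$. By Lemma \ref{lagr}\,a), there are rotations $R=e^{it}$ of $\C^d$ arbitrarily close to $\Id$ with $RE^u\cap B^{-1}E^s=\{0\}$. For such $R$ the linear map
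$$
\mathcal L:E^u\times E^s\to\C^d,\qquad\mathcal L(a,b)=BRa-b,
$$
is invertible. By Lemma \ref{local}\,a), we can fix such an $R$, a number $\kappa\in(0,1/2)$, and a symplectic diffeomorphism $\phi_0$ supported in the unit ball, with $\sup\|D\phi_0-\Id\|<\delta$ and $\phi_0(w)=Rw$ for $|w|\le2\kappa$.

Fix $\mu$ with $e^{c\tau}<\mu<\lambda(p,f)$. For large $n$ put
$$
\rho=\mu^{-n},\qquad N=\lfloor r/(6\rho)\rfloor .
$$
Both $A|E^s$ and $A^{-1}|E^u$ have spectral radius $1/\lambda(p,f)$. So, as $n\to\infty$,
\begin{equation}\label{small}
\|A^n|E^s\|+\|A^{-n}|E^u\|=o(\rho),\qquad
\frac{\log N}{\tau n+T}\to\frac{\log\mu}{\tau}>c .
\end{equation}
By (T3) there is a unit vector $\mathbf e\in E^u$ with $B\mathbf e\in E^s$. For $1\le j\le N$ put
$$
u_j=q^-+3j\rho\,\mathbf e\in E^u,\qquad s_j=q^++3j\rho\,B\mathbf e\in E^s .
$$
The balls of radius $\rho$ around the points $u_j$ are disjoint and lie in $D$. Define
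$$
\phi(u_j+w)=u_j+\rho\,\phi_0(w/\rho)\qquad(|w|\le\rho),
$$
and let $\phi$ be the identity elsewhere. Then $\phi$ is symplectic and $\sup\|D\phi-\Id\|<\delta$. So if $\delta$ was chosen small enough, $G=g\circ\phi$ lies in $\mathcal N$ for every large $n$.

\emph{The return map.} Let $\Phi=G^{\tau n+T}$, and consider the compact sets
$$
P_j=\{A^{-n}(u_j+a)+s:\ a\in E^u,\ |a|\le\kappa\rho,\ s\in D^s\},\qquad1\le j\le N.
$$
They lie in $V$, and they are disjoint because their projections to $E^u$ along $E^s$ are. For large $n$ we have $|A^ns|\le\kappa\rho$ on $D^s$. Then \eqref{pass} and \eqref{trans} give, on $P_j$,
\begin{equation}\label{return}
\Phi\big(A^{-n}(u_j+a)+s\big)=s_j+BR(a+A^ns).
\end{equation}

\emph{Every periodic word is realized.} Let
$$
Q=\{(a,b)\in E^u\times E^s:|a|\le\kappa\rho,\ |b|\le\kappa\rho\}.
$$
Take any $\ell\ge1$ and any word $(j_k)_{k\in\Z/\ell\Z}$ in the symbols $1,\dots,N$. To a point $(a_k,b_k)_k$ of $Q^\ell$ associate the points
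$$
z_k=A^{-n}(u_{j_k}+a_k)+(s_{j_{k-1}}+b_{k-1}).
$$
Here $s_{j_{k-1}}+b_{k-1}\in D^s$, as $\|B\|\ge1$, so $z_k\in P_{j_k}$. By \eqref{return},
$$
\Phi(z_k)-z_{k+1}=\mathcal L(a_k,b_k)+\eta_k,
$$
where
$$
\eta_k=BRA^n(s_{j_{k-1}}+b_{k-1})-A^{-n}(u_{j_{k+1}}+a_{k+1}).
$$
By \eqref{small}, $\eta_k=o(\rho)$ uniformly in $\ell$, the word, and the point of $Q^\ell$. Since $\mathcal L$ and $\kappa$ do not depend on $n$, we can now fix $n$ so large that always $\mathcal L^{-1}\eta_k\in\frac12Q$, and also $\log N>c(\tau n+T)$.

Let $\tilde G$ be a continuous map of $M$ and put $\tilde\Phi=\tilde G^{\tau n+T}$. If $\tilde G$ is sufficiently $C^0$-close to $G$, then $\tilde\Phi$ maps the compact set $\bigcup_jP_j$ into the chart, and $\mathcal L^{-1}(\tilde\Phi-\Phi)$ takes values in $\frac12Q$ on this set. This condition does not involve $\ell$ or the word. Under it, the continuous map
$$
(a_k,b_k)_k\longmapsto\Big((a_k,b_k)-\mathcal L^{-1}\big(\tilde\Phi(z_k)-z_{k+1}\big)\Big)_k
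$$
sends the compact convex set $Q^\ell$ into itself. By Brouwer's theorem it has a fixed point, and at a fixed point $\tilde\Phi(z_k)=z_{k+1}$ for every $k$.

Thus each of the $N^\ell$ words of length $\ell$ is the itinerary of an orbit of $\tilde\Phi$ through the sets $P_1,\dots,P_N$. These sets are a positive distance apart, independently of $\ell$. So $h(\tilde\Phi)\ge\log N$, and
$$
h(\tilde G)=\frac{h(\tilde\Phi)}{\tau n+T}\ge\frac{\log N}{\tau n+T}>c .
$$
In particular $h>c$ on a neighborhood of $G$ in $\mathcal N$. This proves Proposition \ref{prop}. \qed

\end{document}
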